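\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bF{\mathbb{F}}
\newcommand\bK{\mathbb{K}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Inf{\operatorname{Inf}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Rep{\operatorname{Rep}}
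\newcommand\add{\operatorname{add}}
\newcommand\cone{\operatorname{cone}}
\newcommand\id{\operatorname{id}}
\newcommand\Hilb{\mathrm{Hilb}}
\newcommand\hT{\widehat{T}}
\newcommand\Ca{$C^*$-algebra}

\begin{document}
\title[The K\"unneth Theorem for disconnected groups]
{The K\"unneth Theorem in Equivariant $K$-Theory\\
for disconnected compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodgkin's K\"unneth Theorem for $K^*_G$ requires $G$ to be connected, with
torsion-free fundamental group. For an arbitrary compact Lie group $G$ we give a
finite list of equivariant $K$-groups that admits a convergent K\"unneth spectral
sequence. We reduce the problem of bounding its length to actions of finite groups
twisted by a $3$-cocycle. If the number of components of $G$ is square-free, as it
is for $O(n)$, the spectral sequence obeys the same bound as Hodgkin's, and there is
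a matching Universal Coefficient Theorem. For all other $G$ the bound holds after
inverting the primes whose square divides the number of components.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a compact Lie group of rank $r$. The K\"unneth problem asks how to compute
$K^*_G(X\times Y)$ from data attached to the $G$-spaces $X$ and $Y$ separately, and
likewise for $K^G_*(A\otimes B)$ when $A$ and $B$ are $G$-{\Ca}s. If $G$ is connected
and $\pi_1(G)$ is torsion-free, the answer is the spectral sequence
\begin{equation}
\label{eq:Hodgkin}
\Tor^{R(G)}_n\bigl(K^G_*(A),K^G_*(B)\bigr)\Rightarrow K^G_*(A\otimes B).
\end{equation}
It is due to Hodgkin \cite{Ho}, Snaith \cite{Sn} and McLeod \cite{McL} for spaces, and
to Rosenberg and Schochet \cite{RS} for algebras, with $B$ in a bootstrap class. Two
properties make it useful:
\begin{enumerate}
\item It converges to the right limit.
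\item It is confined to the columns $0\le n\le r+1$.
\end{enumerate}
For disconnected groups both are lost. The ring $R(G)$ has infinite global dimension,
and already for $G=\bZ/2$ it can happen that $K^G_*(B)=0$ while
$K_*^G(A\otimes B)\ne0$ \cite{Ph,Ro}. One has to replace $K^G_*$ by a finer invariant.

For finite groups there has been a good deal of progress. Phillips \cite{Ph} proved a
K\"unneth Theorem after localization at certain primes of $R(G)$, and Rosenberg
\cite{Ro} proposed, for $\bZ/2$, to adjoin $K$-theory twisted by the sign
representation. K\"ohler \cite{Ko} found an invariant with resolutions of length one
for groups of prime order; see also Meyer \cite{Me}. Dell'Ambrogio \cite{De}
constructed spectral sequences for all finite groups using Mackey functors (see also
\cite{BD}), in general with infinitely many columns. Meyer and Nadareishvili obtained
short exact sequences for all finite groups after inverting the order \cite{MNa1}, and
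integrally for cyclic groups of square-free order \cite{MNa2}. At the other extreme,
connected groups with torsion in $\pi_1$ can be handled with projective representations,
as in Meyer and Nest \cite{MN2}. Between these extremes, for example for $O(2)$, we know
of no earlier theorem with properties (1) and (2).

This paper treats all compact Lie groups. We construct a finite list $\cP$ of test
algebras for $G$ and a K\"unneth spectral sequence for the groups $KK^G_*(P,-)$,
$P\in\cP$. It always has property (1). Let $d$ be the product of the primes whose square
divides $|\pi_0(G)|$. Our main result, Theorem \ref{thm:main}, says that the spectral
sequence has property (2) after inverting $d$. So when $d=1$ we get an integral K\"unneth
Theorem, and also a Universal Coefficient Theorem, with exactly Hodgkin's bound. This
covers $O(n)$, $\mathrm{Pin}(n)$, every group with two components, and the automorphism
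group of every compact simple Lie algebra. We claim no bound at the primes dividing $d$.
However, Theorem \ref{thm:reduction} shows that a suitable solution of the problem for
finite groups, at any set of primes, gives a solution for compact Lie groups.

The finite groups that occur are subgroups of $\pi_0(G)$, and they act only up to a
$3$-cocycle. To see why, we pass from $G$ to an extension $N$ of $\pi_0(G)$ by a maximal
torus $T$. Crossing with $T$ turns an action of $N$ into an action of the
crystallographic group $\hT\rtimes\pi_0(G)$, twisted by a $3$-cocycle that records the
extension. The action of this group on $\bR^r$ contributes $r$ to the length of
resolutions, and its finite subgroups contribute $1$. The cocycle can be non-trivial on
those subgroups, even for the normalizer of the torus in $SU(2)$. So we also need an
analogue of K\"ohler's theorem in the presence of a cocycle. It needs a different test
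algebra, and rests on the fact that this algebra is, at the relevant prime, equivalent
to its own suspension.

\section{Background, Notation, and Earlier Results}
\label{sec:background}

All {\Ca}s are separable and tensor products are minimal. We work in Kasparov
categories, which are triangulated, have countable direct sums, and satisfy
$\Sigma^2\cong\id$. We write $[X,Y]_*$ for the $\bZ/2$-graded group of morphisms, and
call $P$ \emph{compact} if $[P,-]_*$ commutes with countable direct sums and takes
countable values. For a finite set $\cP$ of compact objects, $\add\cP$ consists of the
retracts of finite sums of objects of $\cP$ and their suspensions, and
$\langle\cP\rangle$ is the localizing subcategory generated by $\cP$. Put
\[
\Lambda=\bigoplus_{P,P'\in\cP}[P,P']_*,\qquad \bK(X)=\bigoplus_{P\in\cP}[P,X]_*.
\]
Then $\bK(X)$ is a graded right module over the graded ring $\Lambda$. Left modules are
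the same as covariant additive functors on $\cP$. The general machinery is as follows.

\begin{theorem}[{\cite{Me2}; see also \cite{De}}]
\label{thm:ABC}
Let $B\in\langle\cP\rangle$. For every stable homological functor $h$ to graded abelian
groups that commutes with countable direct sums, there is a natural, strongly convergent
spectral sequence
\[
\Tor_n^\Lambda\Bigl(\bK(B),\bigoplus_{P\in\cP}h(P)\Bigr)\Rightarrow h(B).
\]
If $\bK(B)$ has finite projective dimension, then for every $A$ there is also a natural,
strongly convergent spectral sequence
$\Ext^n_\Lambda(\bK(B),\bK(A))\Rightarrow[B,A]_*$.
\end{theorem}

For a compact Lie group $G$, the \emph{bootstrap class} $\cB^G\subset KK^G$ consists of
the objects equivalent to an action on a type I algebra. It is the localizing
subcategory generated by the algebras $\Ind_K^GM_n(\bC)$, where $K$ is a closed subgroup
acting in any way on $M_n(\bC)$ \cite[Theorem 3.10]{DEM}. If $G$ is finite, it is
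generated by the $C(G/L)$ with $L$ cyclic \cite{MNa1}, as a consequence of a theorem of
Arano and Kubota \cite{AK}. We will also use K\"ohler's theorem.

\begin{theorem}[{K\"ohler \cite{Ko}; see \cite{Me}}]
\label{thm:Kohler}
Let $C$ be a group of prime order, let $D$ be the cone of the unit map $\bC\to C(C)$, and
let $\cP=\{\bC,C(C),D\}\subset KK^C$. Then $\Lambda$ is a free abelian group of finite
rank, and $\bK(X)$ has projective dimension at most $1$ for every $C$-algebra $X$.
\end{theorem}

Next we record three elementary lemmas.

\begin{lemma}
\label{lem:transfer}
Let $\Phi$ be an exact functor between two Kasparov categories, equipped with finite
sets $\cP$ and $\cP'$ of compact objects. Assume that $\Phi(\cP)\subset\add\cP'$, and
that for every $P'\in\cP'$ the functor $[P',\Phi(-)]_*$ is a direct sum of functors
$[Q,-]_*$ with $Q\in\add\cP$. Then, for every subring $\Bbbk\subset\bQ$, the projective
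and flat dimensions of $\bK(\Phi X)\otimes\Bbbk$ are at most those of
$\bK(X)\otimes\Bbbk$.
\end{lemma}
\begin{proof}
The bimodule $M=\bigoplus_{P\in\cP}\bK(\Phi P)$ is projective on the right by the first
assumption, and on the left by the second. The natural map
$\bK(X)\otimes_\Lambda M\to\bK(\Phi X)$ is an isomorphism, by the second assumption and
Yoneda's Lemma. The functor $-\otimes_\Lambda M$ is exact and preserves projective
modules and flat modules.
\end{proof}

\begin{lemma}
\label{lem:cone}
Let $\varphi\colon Y\to Y'$ and $\psi\colon Y'\to Y$ satisfy
$\varphi\psi\varphi=p\varphi$ for an integer $p$. Then $p$ times the identity of
$\cone(\varphi)$ factors through $Y'\oplus\Sigma Y$.
\end{lemma}
\begin{proof}
Let $Y'\xrightarrow{i}\cone(\varphi)\xrightarrow{j}\Sigma Y$ be the other maps in the
triangle. Since $(p-\varphi\psi)\varphi=0$, we can write $p-\varphi\psi=\rho i$. Then
$(p-i\rho)i=i\varphi\psi=0$, so $p-i\rho$ factors through $j$.
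\end{proof}

\begin{lemma}
\label{lem:flat}
Let $\Bbbk\subset\bQ$ be a subring, and let $\Lambda$ be a $\Bbbk$-algebra that is free of
finite rank, with $\Lambda\otimes\bQ$ semisimple. Then a $\Lambda$-module of flat
dimension at most $1$ has projective dimension at most $1$.
\end{lemma}
\begin{proof}
A first syzygy $\Omega$ of the module is flat over $\Lambda$ and free over $\Bbbk$. Let
$\Omega'$ be a first syzygy of $\Omega$. Clearing denominators in a separability
idempotent of $\Lambda\otimes\bQ$, and averaging $\Bbbk$-linear splittings, we find an
integer $n>0$ that annihilates $\Ext^1_\Lambda(\Omega,\Omega')$. The ring $\Lambda/n$ is
finite, so its flat module $\Omega/n$ is projective. Thus
$\Ext^1_\Lambda(\Omega,\Omega'/n)=\Ext^1_{\Lambda/n}(\Omega/n,\Omega'/n)=0$. Hence $n$
acts surjectively on $\Ext^1_\Lambda(\Omega,\Omega')$. So this group vanishes and $\Omega$
is projective.
\end{proof}

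This applies to graded modules too, since they are the ungraded modules over the ring of
even endomorphisms of $\bigoplus_P(P\oplus\Sigma P)$.

We turn to twisted actions. Let $\Gamma$ be a countable group and $\omega$ a
$U(1)$-valued $3$-cocycle. An \emph{action of $\Gamma$ with anomaly $\omega$} on a {\Ca}
is an action of the tensor category $\Hilb_{\Gamma,\omega}$ of $\Gamma$-graded Hilbert
spaces with associator $\omega$. After stabilization, it consists of automorphisms
$\alpha_g$ and unitary multipliers $u_{g,h}$ with
\[
\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{gh},\qquad
\alpha_g(u_{h,k})u_{g,hk}=\omega(g,h,k)u_{g,h}u_{gh,k}.
\]
Arano, Kitamura and Kubota \cite{AKK} construct a Kasparov category for any rigid
$C^*$-tensor category with countably many irreducibles. They prove that it has the usual
universal property, that it is triangulated by mapping cones, that it is $KK^G$ for the
representation category of a compact group $G$, and that it is invariant under weak Morita
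equivalence. For $\Hilb_{\Gamma,\omega}$ we denote it by $KK^{\Gamma,\omega}$. If
$\omega=1$ this is $KK^\Gamma$.

The following constructions are made on module categories exactly as for $\omega=1$, and
pass to $KK$ by the universal property. (Induction from a subgroup $H$ is
$\Hilb_{\Gamma,\omega}\boxtimes_{\Hilb_{H,\omega}}-$.)
\begin{enumerate}
\item[(a)] For $H\subset\Gamma$ there are exact functors $\Res_H$ and $\Ind_H^\Gamma$ that
preserve direct sums. Induction is left adjoint to restriction, and also right adjoint if
the index is finite. The Mackey double coset formula holds.
\item[(b)] For $X\in KK^{\Gamma,\omega}$, tensoring with $X$ is an exact functor
$KK^\Gamma\to KK^{\Gamma,\omega}$. It preserves direct sums and commutes with restriction,
and $c_0(\Gamma/H)\otimes X\cong\Ind_H^\Gamma\Res_HX$. For finite $\Gamma$ this gives a
central action of $R(\Gamma)$, in which an element induced from $H$ acts on $X$ by a
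morphism that factors through $\Ind_H^\Gamma\Res_HX$.
\item[(c)] Actions can be pulled back along tensor functors. In particular we can change
$\omega$ by a coboundary, and we can inflate from quotient groups.
\end{enumerate}

Let $L\subset\Gamma$ be finite cyclic, with $\omega|_L$ a coboundary. Then $L$ acts on
$\bC$ with anomaly $\omega$, uniquely up to isomorphism since $H^2(L,U(1))=0$. We call
$\Ind_L^\Gamma\bC$ an \emph{orbit object}. It is compact, as it represents $K^L_*$. By
(a), the group of morphisms between two orbit objects is a direct sum of representation
rings of cyclic groups. So it lies in even degree, and the irreducible equivariant
bimodules form a basis. If $\Gamma$ is finite, the endomorphism ring of the sum of all
orbit objects is therefore the Grothendieck ring of a unitary multifusion category. It is
rationally semisimple, because conjugation of bimodules and the coefficient of the
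identity give an involution and a positive definite trace.

Anomalies enter through the following duality. For finite groups the underlying Morita
equivalence is well known; see for instance \cite{Na}.

\begin{proposition}
\label{prop:dual}
Let $N$ be an extension of a finite group $F$ by a torus $T$, and let
$\Gamma=\hT\rtimes F$. There are a cocycle $\omega$ and an equivalence
$KK^N\simeq KK^{\Gamma,\omega}$ that sends $A$ to $A\rtimes T$, on which $\hT$ acts by the
dual action. It is compatible with isomorphisms of groups, and with restriction and
induction for open subgroups of $N$.
\end{proposition}
\begin{proof}
An $N$-algebra $A$ corresponds to the $\Rep N$-module category of $N$-equivariant Hilbert
$A$-modules. We apply Morita invariance to the algebra $C(N/T)$ in $\Rep N$. Its bimodules
are the $N$-equivariant vector bundles on $F\times F$. The irreducible ones are line
bundles on the graphs of right translations, one for each translation and each character
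of $T$. They are invertible and form the group $\Gamma$. So the bimodule category is
$\Hilb_{\Gamma,\omega}$ for some $\omega$.

It acts on the category of $N$-equivariant Hilbert modules over $A\otimes C(N/T)$. These
are the $T$-equivariant Hilbert $A$-modules, that is, the Hilbert modules over
$A\rtimes T$. Here $\hT$ acts by tensoring with characters, and $F$ acts by twisting with
lifts to $N$. This description is compatible with isomorphisms and with restriction to an
open subgroup $N'$, which replaces $\Gamma$ by $\hT\rtimes(N'/T)$. The statement about
induction follows by adjointness.
\end{proof}

\section{A finer invariant}
\label{sec:invariant}

We start with a group $C$ of prime order $p$, with generator $\gamma$ and cocycle $\omega$.
Let $E=\Ind_1^C\bC$. Then $[E,X]_*=K_*(X)$ and $[E,E]_*=\bZ[C]$. Put $x=1-\gamma$ and
$g=1+\gamma+\dots+\gamma^{p-1}$. If $\omega$ is a coboundary, we have K\"ohler's objects
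$\bC$, $E$ and $D$. If not, $C$ does not act on $\bC$, and we use instead $E$ and the
object $S=S_\gamma$ defined by the triangle
\begin{equation}
\label{eq:triangle}
E\xrightarrow{x}E\xrightarrow{i}S\xrightarrow{j}\Sigma E.
\end{equation}
Lemma \ref{lem:cone} applies to both cones. For $D$, take $\psi$ to be the transfer
$E\to\bC$. For $S$, take $\psi\in\bZ[C]$ with $x\psi=p-g$.

By working \emph{at $p$} we mean tensoring all morphism groups with $\bZ_{(p)}$. For $m$
prime to $p$, the element $1-\gamma^m$ is $x$ times a unit of the local ring
$\bZ_{(p)}[C]$. So at $p$ the object $S$ does not depend on $\gamma$.

\begin{proposition}
\label{prop:odd}
If $\omega$ is not a coboundary, then $S\cong\Sigma S$ at $p$.
\end{proposition}
\begin{proof}
Following Connes \cite{Co}, consider an automorphism $\alpha$ and a unitary multiplier $z$
with $\alpha^p=\Ad z$ and $\alpha(z)=\lambda z$, where $\lambda^p=1$. Such a pair defines
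an anomalous action of $C$. As $\lambda$ varies, the anomaly runs through $H^3(C,U(1))$,
and it is trivial for $\lambda=1$. Fix the $\lambda\ne1$ that corresponds to $\omega$. Then
$C$ acts with anomaly $\omega$ on $Z=C(S^1)$, where $z$ is the coordinate and $\alpha$ is
the rotation by $\lambda$. We will resolve $Z$ in two ways.

Suppose that $Y\to Y'\to Y''$ is part of an exact triangle, that $K_*(Y)$ and $K_*(Y')$ are
free of rank one over $\bZ[C]$ on even generators, and that the first map induces
multiplication by $y$. The generators are morphisms from $E$, and they extend to a morphism
$\cone(y)\to Y''$ that induces an isomorphism on $K_*$.

First let $\cT=c_0(\bZ\cup\{+\infty\})\rtimes p\bZ$, with $z$ the unitary that implements
translation by $p$. Let $\alpha$ be translation by $1$ on functions, and
$\alpha(z)=\lambda z$. Then $\alpha^p=\Ad z$. The ideal $I=c_0(\bZ)\rtimes p\bZ$ is
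invariant, and $\cT/I=Z$. By the Pimsner--Voiculescu sequence, $K_*(\cT)$ and $K_*(I)$ are
free over $\bZ[C]$ on the characteristic functions of $[0,+\infty]$ and of $\{0\}$. The
inclusion induces $y=1-\gamma^{\pm1}$. Its cone maps to $Z$ by an isomorphism on $K_*$. So
we get a morphism $\cone(y)\to Z$ that is an isomorphism on $K_*$.

Second, restrict functions on $S^1$ to an orbit of $\alpha$. Since $\lambda\ne1$, the orbit
has $p$ points and its complement consists of $p$ arcs, and both sets are permuted freely.
The boundary map in $K$-theory sends a point to the difference of the two adjacent arcs.
For suitable generators it is $y'=1-\gamma^m$ with $m$ prime to $p$. The mapping cone
triangle of the restriction map now gives a morphism $\cone(y')\to\Sigma Z$ that is an
isomorphism on $K_*$.

A morphism that is an isomorphism on $K_*=[E,-]_*$ is an isomorphism on $[P,-]_*$ for all
$P$ in the thick subcategory generated by $E$. So $\cone(y)$ and $\Sigma\cone(y')$
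represent the same functor on this subcategory, and are isomorphic. At $p$ they are $S$ and
$\Sigma S$.
\end{proof}

The next proof is modeled on Green's walk around a Brauer tree \cite{Gr}.

\begin{proposition}
\label{prop:anomalous}
Suppose that $\omega$ is not a coboundary, and let $\cP=\{E,S\}$. Then $\Lambda$ is a free
abelian group of finite rank. Every graded right module $M$ over $\Lambda\otimes\bZ_{(p)}$
that turns \eqref{eq:triangle} into a long exact sequence has flat dimension at most $1$.
\end{proposition}
\begin{proof}
We regard $j$ as an odd morphism $S\to E$. Multiplication by $x$ on $\bZ[C]$ has kernel
$\bZ g$ and cokernel $\bZ$. So $[E,S]_*$ has a basis consisting of $i$ and an odd element
$k$ with $jk=g$, and we have $ix=kx=0$. Likewise $[S,E]_*$ is free of rank one in each
degree, $j$ generates the odd part, and $xj=0$. Since $x$ acts by zero on $[E,S]_*$, the
sequence
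\begin{equation}
\label{eq:EndS}
0\to[E,S]_*\xrightarrow{\ \circ j\ }[S,S]_*\xrightarrow{\ \circ i\ }[E,S]_*\to0
\end{equation}
is exact. This proves the first claim.

Now work at $p$. The ring $[S,S]_0$ has basis $1,kj$, with $(kj)^2=p\,kj$, so it is local.
So is $[E,E]_0$. Hence each of the projective left modules $[E,-]_*$ and $[S,-]_*$ has a
unique simple quotient, and up to suspension there are no other simple modules. Let $a$ be
an odd automorphism of $S$, as provided by Proposition \ref{prop:odd}. Then $ai$ generates
$[E,S]_1$ and $ja$ generates $[S,E]_0$. In particular $jai$ is a unit multiple of $g$.

For a morphism $\varphi$ with source $P$, let $L_\varphi\subset[P,-]_*$ be the submodule of
all composites $\psi\varphi$. We claim that the maximal submodules of $[E,-]_*$ and
$[S,-]_*$ are
\begin{equation}
\label{eq:radical}
L_x\oplus L_i\qquad\text{and}\qquad L_j\oplus L_{ja}.
\end{equation}
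Indeed, $L_x(S)=0$ and $L_i(S)=[E,S]_*$, while $L_x(E)$ is the augmentation ideal and
$L_i(E)=\bZ_{(p)}g$. So the first sum is direct, with quotient $\bF_p$. Next, $L_j(E)$ and
$L_{ja}(E)$ are the odd and even parts of $[S,E]_*$. In \eqref{eq:EndS}, $L_j(S)$ is the
kernel of $\circ i$. This map sends $L_{ja}(S)$ isomorphically onto
$[E,S]_*\,g=p\,[E,S]_*$. So the second sum is direct too. Its quotient is concentrated at
$S$, where it is $\bF_p\oplus\bF_pa$, and it is simple since $a$ is invertible. This proves
the claim.

The triangle \eqref{eq:triangle} gives a periodic exact complex of projective left modules,
in which the images are $L_x$, $L_i$ and $L_j$. By assumption it stays exact after
tensoring with $M$. Also $L_{ja}$ is isomorphic to a suspension of $L_j$. So $\Tor_n(M,-)$
vanishes on the modules \eqref{eq:radical} for $n\ge1$. Hence it vanishes on all modules of
finite length for $n\ge2$.

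Let $L$ be a finitely generated module without $\bZ$-torsion. Then $p$ acts injectively on
$\Tor_2(M,L)$, because $\Tor_3(M,L/p)=0$. But $\Tor_2(M,L)$ is a torsion group, because
$\Lambda\otimes\bQ$ is Morita equivalent to $\bQ[C]$ by Lemma \ref{lem:cone}. So it is
zero. Thus $\Tor_2(M,-)$ vanishes on all finitely generated modules.
\end{proof}

We now need lists of test objects for several groups at once.

\begin{definition}
\label{def:system}
Let $F$ be a finite group. A \emph{test system} for $F$ assigns a finite set
$\cP(H,\omega)\subset KK^{H,\omega}$ to each group $H$ isomorphic to a subgroup of $F$ and
each cocycle $\omega$ on $H$, subject to these conditions.
\begin{enumerate}
\item[(T1)] The categories $\add\cP(H,\omega)$ are preserved by restriction, by induction,
and by tensor equivalences between the categories $\Hilb_{H,\omega}$.
\item[(T2)] $\cP(H,\omega)$ contains the orbit objects and lies in the thick subcategory
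they generate. For each $P\in\cP(H,\omega)$, a positive multiple of $\id_P$ factors through
a finite sum of orbit objects and their suspensions.
\item[(T3)] The groups $[P,P']_*$ are torsion-free for $P,P'\in\cP(H,\omega)$.
\end{enumerate}
\end{definition}

Here is the system we use. Let $d$ be the product of the primes whose square divides $|F|$,
and call a prime \emph{good} if it does not divide $d$. Let $L$ be a cyclic subgroup of $H$.
The \emph{basic objects} of $KK^{L,\omega}$ are of two kinds.
\begin{enumerate}
\item The object $\bC$, if $\omega|_L$ is a coboundary.
\item Let $p$ be a good prime dividing $|L|$. Write $L=L'\times C$ with $|C|=p$, and suppose
that $\omega|_{L'}$ is a coboundary. Then $\omega|_L$ is cohomologous to the inflation of
$\omega|_C$. We take $\Inf D$ if $\omega|_C$ is a coboundary, and otherwise all the objects
$\Inf S_\gamma$. We call these the \emph{$p$-cones}.
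\end{enumerate}
The choices of cochains do not matter, since $H^2(L,U(1))=0$. The \emph{standard system}
consists of the objects $\Ind_L^HP$ with $L$ cyclic and $P$ basic.

Note that $\Inf E=\Ind_{L'}^L\bC$ is an orbit object. So by Lemma \ref{lem:cone}, at any
prime other than $p$ a $p$-cone is a retract of a sum of orbit objects and their
suspensions. We will also use the isomorphism
\begin{equation}
\label{eq:inflate}
R(L')\otimes[P,Y]_*\cong[\Inf P,\Inf Y]_*
\end{equation}
for $Y\in KK^{C,\omega}$ and $P$ one of $E$, $\bC$, $D$, $S$. For $P=E$ or $\bC$ this is the
formula for equivariant $K$-theory when $L'$ acts trivially. The other cases follow by the
$5$-Lemma.

\begin{proposition}
\label{prop:system}
The standard system is a test system.
\end{proposition}
\begin{proof}
We have just seen (T2). The definition is invariant under tensor equivalences and is closed
under induction. The restriction of a $p$-cone to a subgroup containing $C$ is a $p$-cone.
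Its restriction to a subgroup of $L'$ is a sum of copies of $\bC$ and $\Sigma\bC$, since $D$
and $S$ have this form in $KK$. With the Mackey formula this gives (T1).

We check (T3) at each prime $p$. There we can discard the objects induced from $\ell$-cones
with $\ell\ne p$. By adjointness and the Mackey formula, it remains to consider two basic
objects for the same cyclic group $L$, each of them $\bC$ or a $p$-cone. If both are $\bC$,
we get $R(L)$. Otherwise we apply \eqref{eq:inflate}, together with Theorem \ref{thm:Kohler}
or Proposition \ref{prop:anomalous}.
\end{proof}

The following theorem is the rank zero case of the main theorem, extended to all anomalies.

\begin{theorem}
\label{thm:finite}
For the standard system and every $X\in KK^{H,\omega}$, the module $\bK(X)[1/d]$ has
projective dimension at most $1$ over $\Lambda[1/d]$. In particular, if $|F|$ is
square-free, the spectral sequences of Theorem \ref{thm:ABC} for $KK^{F,\omega}$ reduce to
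short exact sequences.
\end{theorem}
\begin{proof}
By (T2) and (T3), $\Lambda$ is free of finite rank over $\bZ$ and rationally semisimple. By
Lemma \ref{lem:flat} it is enough to prove that $\bK(X)$ has flat dimension at most $1$ at
each good prime $p$. We work at $p$ and use induction on $|H|$.

For a proper subgroup $L$, Lemma \ref{lem:transfer} applies to $\Ind_L^H$, by (T1) and
adjointness. So $\bK(\Ind_L^H\Res_LX)$ has flat dimension at most $1$. Let
$J\subset R(H)\otimes\bZ_{(p)}$ be the ideal of sums of elements induced from proper
subgroups. If $f\in J$ is idempotent, then by (b) the module $f\bK(X)$ is a retract of a sum
of modules $\bK(\Ind_L^H\Res_LX)$. Hence it has flat dimension at most $1$.

If $H$ is not $p$-elementary, then $1\in J$ by Brauer's induction theorem, and we are done.
Otherwise, as $p$ is good, $H=H'\times C$ with $H'$ cyclic of order prime to $p$ and $C$ of
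order $1$ or $p$. For each prime $\ell$ dividing $|H'|$, let $H_\ell\subset H$ be the
subgroup of index $\ell$. The element
\[
e=\prod_\ell\Bigl(1-\frac1\ell\Ind_{H_\ell}^H1\Bigr)
\]
is an idempotent inflated from $H'$, and $1-e\in J$. It remains to treat the
$e\Lambda$-module $e\bK(X)$.

The idempotent $e$ restricts to zero on every subgroup that does not contain $H'$, and so it
kills the objects induced from such subgroups. Up to Morita equivalence we can also discard
the objects induced from $\ell$-cones with $\ell\ne p$, and all but one $S_\gamma$. If
$\omega|_{H'}$ is not a coboundary, nothing is left, and $e\Lambda=0$. Otherwise we may
assume that $\omega$ is inflated from $C$. What is left is the inflation of the list
$\{\bC\}$ if $C$ is trivial, and of $\{\bC,E,D\}$ or $\{E,S\}$ if not. Let $\Lambda_C$ be the
ring attached to this list. By \eqref{eq:inflate}, $e\Lambda$ is Morita equivalent to a
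direct factor of $R(H')\otimes\Lambda_C$, and $e\bK(X)$ corresponds to a direct summand of
\[
M=\bigoplus_P[\Inf P,X]_*.
\]
Since $R(H')$ is the group ring of a group of order prime to $p$, Maschke's argument shows
that the flat dimension of $M$ can be computed over $\Lambda_C$. In the first case
$\Lambda_C=\bZ$. In the second, $M=\bigoplus_PKK^C_*(P,X\rtimes H')$ by the Green--Julg
Theorem, and Theorem \ref{thm:Kohler} applies. In the third, Proposition
\ref{prop:anomalous} applies, because inflation is exact.
\end{proof}

Now let $G$ be a compact Lie group, and let $F=\pi_0(G)$. Choose a maximal torus $T$ and a
system of positive roots. Let $N\subset G$ be the subgroup of elements that preserve both.
It is an extension of $F$ by $T$. Let $(\Gamma,\omega)$ be as in Proposition
\ref{prop:dual}. The group $\Gamma$ has finitely many conjugacy classes of finite subgroups
$H$, and each of them embeds in $F$. Given a test system for $F$, let $\cP(N)$ consist of
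the objects $\Ind_H^\Gamma P$, with one $H$ from each class and $P\in\cP(H,\omega)$. We view
these as objects of $KK^N$. Finally put
\[
\cP(G)=\{\Ind_N^GP: P\in\cP(N)\}.
\]

By Takai duality, the $N$-algebra corresponding to an orbit object $\Ind_L^\Gamma\bC$ is
Morita equivalent to $c_0(\Gamma/L)\rtimes\hT$. The lattice $\hT$ acts freely on $\Gamma/L$
with finitely many orbits. So the orbit objects are, up to equivariant Morita equivalence,
finite-dimensional $N$-algebras. The standard list $\cP(N)$ consists of these and of cones
of certain maps between them.

\begin{examples}
We describe the standard list in some simple cases.
\begin{enumerate}
\item If $G$ is connected, then $N=T$ and $\cP(G)=\{C(G/T)\}$. The invariant is $K^T_*$,
regarded as a module over the endomorphism ring of $C(G/T)$.
\item If $G=\bZ/2$, the invariant consists of $K_*$, $K^G_*$, and $K^G_*$ twisted by the sign
representation. These are the groups considered in \cite{Ko} and \cite{Ro}.
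\item If $G=O(2)$, then $\Gamma$ is infinite dihedral and $\omega$ is trivial. There are two
classes of subgroups of order $2$. The list consists of $C(G/T)$, $\bC$, the algebra
$M_2(\bC)$ with the spin action, and the tensor products of the last two with $C_0(\bR)$,
where $G$ acts on $\bR$ by the determinant.
\item Let $G$ be the normalizer of $T$ in $SU(2)$. Again $\Gamma$ is infinite dihedral. But
$BG$ is an $\bR P^2$-bundle over $BSU(2)$, so $H^3(BG,\bZ)=0$ and every projective
representation of $G$ lifts. So only one of the two classes of subgroups of order $2$ gives
an orbit object. On the other class $\omega$ is non-trivial, and the object $S$ appears.
\end{enumerate}
\end{examples}

\section{The main theorem and its proof}
\label{sec:main}

In this section $G$ is a compact Lie group of rank $r$, and $F$, $T$, $N$, $\Gamma$ and
$\omega$ are as above. For a $G$-algebra $A$ we have a right and a left $\Lambda$-module,
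\[
\bK(A)=\bigoplus_{P\in\cP(G)}KK^G_*(P,A),\qquad
\bK'(A)=\bigoplus_{P\in\cP(G)}K^G_*(A\otimes P).
\]

\begin{theorem}
\label{thm:main}
Let $G$ be a compact Lie group of rank $r$, let $d$ be the product of the primes whose square
divides $|\pi_0(G)|$, and let $\cP(G)$ be the standard list. The ring $\Lambda$ is
torsion-free, and is finitely generated as an $R(G)$-module. Let $A$ and $B$ be separable
$G$-{\Ca}s with $B\in\cB^G$.
\begin{enumerate}
\item The module $\bK(A)[1/d]$ has projective dimension at most $r+1$ over $\Lambda[1/d]$.
\item There is a natural, strongly convergent spectral sequence
\[
E^2_n=\Tor_n^\Lambda\bigl(\bK(B),\bK'(A)\bigr)\Rightarrow K^G_*(A\otimes B),
\]
and $E^2_n[1/d]=0$ for $n>r+1$. In particular, this computes $K^*_G(X\times Y)$ for any two
second countable locally compact $G$-spaces.
\item If $|\pi_0(G)|$ is square-free, then $E^2_n=0$ for $n>r+1$. In this case there is also a
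natural, strongly convergent spectral sequence
\[
\Ext^n_\Lambda\bigl(\bK(B),\bK(A)\bigr)\Rightarrow KK^G_*(B,A),
\]
confined to the columns $0\le n\le r+1$.
\end{enumerate}
\end{theorem}

For a torus, $\Lambda=R(T)$ and the sequence in (2) is \eqref{eq:Hodgkin}, so the bound $r+1$
cannot be lowered. We deduce the theorem from the following reduction to finite groups, which
makes no assumption on $\pi_0(G)$.

\begin{theorem}
\label{thm:reduction}
Fix any test system for $\pi_0(G)$. Then $\cP(G)$ is a finite set of compact objects that
generates $\cB^G$, and $\Lambda$ is torsion-free and finitely generated over $R(G)$.

Let $\Bbbk\subset\bQ$ be a subring. Suppose that $\bK(X)\otimes\Bbbk$ has projective dimension
at most $m$ for every finite subgroup $H\subset\Gamma$ and every $X\in KK^{H,\omega}$. Then
$\bK(A)\otimes\Bbbk$ has projective dimension at most $r+m$ for every $G$-algebra $A$.
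\end{theorem}

We prove this first for $N$. Let $P\in\cP(K,\omega)$ and $Y\in KK^{H,\omega}$, where $H$ and
$K$ are finite subgroups of $\Gamma$. By adjointness, the Mackey formula, compactness of $P$
and (T1), there is a natural isomorphism
\begin{equation}
\label{eq:Mackey}
[\Ind_K^\Gamma P,\Ind_H^\Gamma Y]_*\cong\bigoplus_{s\in K\backslash\Gamma/H}[Q_s,Y]_*,
\qquad Q_s\in\add\cP(H,\omega).
\end{equation}
Here $Q_s$ is obtained by restricting $P$ to $K\cap sHs^{-1}$, conjugating, and inducing to
$H$. By (T3), the morphism groups between objects of $\cP(N)$ are therefore torsion-free.
These objects are compact, because $\Ind_H^\Gamma$ has a right adjoint that preserves sums.

\begin{lemma}
\label{lem:cells}
Under the hypothesis of Theorem \ref{thm:reduction}, $\bK(X)\otimes\Bbbk$ has projective
dimension at most $r+m$ for every $X\in KK^N\simeq KK^{\Gamma,\omega}$.
\end{lemma}
\begin{proof}
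Let $\cS(\Gamma)$ be the additive category of countable $\Gamma$-sets, in which a morphism
assigns to each orbit of the source an integral linear combination of $\Gamma$-maps to the
target. A $\Gamma$-map $f\colon Y\to Y'$ gives a Hilbert $c_0(Y')$-module with fibers
$\ell^2(f^{-1}(y'))$, on which $c_0(Y)$ acts by compact operators. In this way
$Y\mapsto c_0(Y)$ becomes an additive functor $\cS(\Gamma)\to KK^\Gamma$ that commutes with
restriction to subgroups.

The group $\Gamma$ acts properly and cocompactly on $V=\hT\otimes\bR$ by affine maps. Choose a
$\Gamma$-CW structure on $V$ with finitely many orbits of cells, and let $Y_n$ be the set of
$n$-cells. The augmented Bredon chain complex $Y_r\to\dots\to Y_0\to\{\mathrm{pt}\}$ is a
complex in $\cS(\Gamma)$. A finite subgroup $K$ fixes a point of $V$, and $V$ contracts to that
point $K$-equivariantly. So the complex is contractible in $\cS(K)$. Hence
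\[
0\to c_0(Y_r)\otimes X\to\dots\to c_0(Y_0)\otimes X\to X\to0
\]
is a complex in $KK^{\Gamma,\omega}$ whose restriction to each finite subgroup is contractible.
All objects of $\cP(N)$ are induced from finite subgroups, so $\bK$ turns it into an exact
sequence.

Each $c_0(Y_n)\otimes X$ is a finite sum of objects $\Ind_H^\Gamma\Res_HX$ with $H$ finite. By
\eqref{eq:Mackey} and Lemma \ref{lem:transfer}, the corresponding modules have projective
dimension at most $m$ after tensoring with $\Bbbk$. The lemma follows.
\end{proof}

\begin{lemma}
\label{lem:generate}
We have $\langle\cP(N)\rangle=\cB^N$.
\end{lemma}
\begin{proof}
The orbit objects are of type I, so $\cP(N)\subset\cB^N$ by (T2).

For the converse, note that $\Gamma$ acts properly on $V\otimes\bC$ by affine unitary maps, for
a suitable inner product. By Kasparov's Bott periodicity theorem \cite{Ka},
$\bC\cong C_0(V\otimes\bC)$ in $KK^\Gamma$. Filtering by skeleta, we see that $\bC$ lies in the
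localizing subcategory generated by the $c_0(\Gamma/H)$ with $H$ finite. By the result of
\cite{MNa1} quoted in Section \ref{sec:background}, cyclic $H$ suffice. So by (b), any
$X\in KK^{\Gamma,\omega}$ lies in the localizing subcategory generated by the objects
$\Ind_H^\Gamma\Res_HX$ with $H$ finite cyclic.

Now let $X=A\rtimes T$, where $A=\Ind_K^NM_n(\bC)$ is one of the generators of $\cB^N$. The
torus has finitely many orbits on $N/K$. So $X$ is Morita equivalent to a finite sum of crossed
products of $M_n(\bC)$ by compact groups, and is a direct sum of algebras of compact operators.
A finite cyclic subgroup $H$ permutes the summands. Thus $\Res_HX$ is a direct sum of objects
induced from anomalous actions of subgroups $L\subset H$ on the compact operators. Every
automorphism of the compact operators is inner, so such an action is Morita equivalent to one
on $\bC$. Hence $\Ind_H^\Gamma\Res_HX$ is a direct sum of orbit objects.
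\end{proof}

The remaining step is the passage from $N$ to $G$.

\begin{lemma}
\label{lem:Bruhat}
If $P\in\cP(N)$, then $\Res_N\Ind_N^GP\in\add\cP(N)$.
\end{lemma}
\begin{proof}
The space $G/N$ is the variety of Borel subalgebras of the complexified Lie algebra. The group
$N$ permutes its Schubert cells $C_w$, which are indexed by the Weyl group of the identity
component. Let $n_wN$ be the $T$-fixed point of $C_w$. The stabilizer of the cell is the open
subgroup $N_w=N\cap n_wNn_w^{-1}$ of $N$. The exponential map identifies $C_w$ with a sum of
root spaces, and so with a complex representation of $N_w$.

Let $Z_k\subset G$ be the preimage of the union of the cells of complex dimension at least $k$.
It is open and $N\times N$-invariant. For an $N$-algebra $P$ put
\[
\Phi_kP=\bigl(C_0(Z_k)\otimes P\bigr)^N,\qquad
\Psi_kP=\bigl(C_0(Z_k\smallsetminus Z_{k+1})\otimes P\bigr)^N.
\]
The fixed points are taken for right translation, and $N$ acts on the result by left
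translation. Then $\Phi_0=\Res_N\Ind_N^G$, and $\Phi_k=0$ for large $k$. The ideal
$C_0(Z_{k+1})\subset C_0(Z_k)$ defines an equivariantly semisplit extension, and so a triangle
in $KK^{N\times N}$. Tensor it with $P$ and cross with the second copy of $N$, which acts freely
on $G$. We obtain exact triangles
\[
\Phi_{k+1}P\to\Phi_kP\to\Psi_kP\xrightarrow{\delta_k(P)}\Sigma\Phi_{k+1}P
\]
that are natural for morphisms in $KK^N$.

Radial parallel transport for an invariant connection trivializes the bundle $G\to G/N$ over
$C_w$, equivariantly for $N_w$. Let $P^w$ denote $P$ with $n\in N_w$ acting as $n_w^{-1}nn_w$.
By equivariant Bott periodicity,
\[
\Psi_kP\cong\bigoplus_w\Ind_{N_w}^N\bigl(C_0(C_w)\otimes P^w\bigr)
\cong\bigoplus_w\Ind_{N_w}^NP^w,
\]
where $w$ runs over representatives for the $N$-orbits of cells of dimension $k$. By
Proposition \ref{prop:dual}, the Mackey formula and (T1), it follows that $\Psi_k$ preserves
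$\add\cP(N)$. It also sends orbit objects to finite sums of orbit objects.

We prove by descending induction on $k$ that $\delta_k$ vanishes on $\cP(N)$. Assume this for
all larger indices, so that $\Phi_{k+1}P\cong\bigoplus_{l>k}\Psi_lP$. If $P$ is an orbit object,
then $\delta_k(P)=0$, because there are no non-zero odd morphisms between orbit objects. The same
then holds for finite sums of orbit objects and their suspensions. For general $P\in\cP(N)$, a
positive multiple of $\id_P$ factors through such a sum by (T2). So $\delta_k(P)$ is a torsion
element, by naturality. But it is a morphism between objects of $\add\cP(N)$, and these form
torsion-free groups. Hence $\delta_k(P)=0$. We conclude that
$\Phi_0P\cong\bigoplus_k\Psi_kP\in\add\cP(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Write $\Ind$ and $\Res$ for induction and restriction between $N$ and $G$. Here $\Ind$ is right
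adjoint to $\Res$ \cite{MN1}, and $\Ind\Res A\cong C(G/N)\otimes A$. The group $G$ acts
holomorphically on the flag variety $G/N$, and the Dolbeault operator has index $1\in R(G)$. So,
as in Atiyah's splitting principle \cite{At}, every $G$-algebra $A$ is naturally a retract of
$\Ind\Res A$.

For $P\in\cP(N)$, the functor $[\Ind P,-]_*$ is thus a retract of $[\Res\Ind P,\Res(-)]_*$. By
Lemma \ref{lem:Bruhat}, $\Ind P$ is therefore compact. Induction and restriction preserve the
bootstrap classes, since they preserve type I algebras. So $\cP(G)\subset\cB^G$. If
$B\in\cB^G$, then $\Res B\in\langle\cP(N)\rangle$ by Lemma \ref{lem:generate}, and hence
$\Ind\Res B$ and its retract $B$ lie in $\langle\cP(G)\rangle$.

For $P\in\cP(N)$ and $Y\in KK^N$ we have
\begin{equation}
\label{eq:adjoint}
[\Ind P,\Ind Y]_*\cong[\Res\Ind P,Y]_*,\qquad\Res\Ind P\in\add\cP(N).
\end{equation}
Taking $Y\in\cP(N)$ shows that $\Lambda$ is torsion-free. The morphisms between two
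finite-dimensional $N$-algebras form a finite sum of twisted representation groups of open
subgroups. These are finitely generated over the noetherian ring $R(G)$, by Segal's finiteness
theorems \cite{Se}. By (T2) and \eqref{eq:adjoint}, so is $\Lambda$.

Finally, \eqref{eq:adjoint} shows that Lemma \ref{lem:transfer} applies to $\Ind$. By Lemma
\ref{lem:cells}, the module $\bK(\Ind\Res A)\otimes\Bbbk$ has projective dimension at most
$r+m$, and so does its retract $\bK(A)\otimes\Bbbk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:system} and Theorem \ref{thm:finite}, Theorem \ref{thm:reduction}
applies to the standard system with $\Bbbk=\bZ[1/d]$ and $m=1$. This gives the statements about
$\Lambda$ and part (1), and it shows that $B\in\langle\cP(G)\rangle$. The functor
$K^G_*(A\otimes-)$ is homological and commutes with countable direct sums. So Theorem
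\ref{thm:ABC} provides the spectral sequence in (2). The vanishing statement follows from (1)
applied to $B$, since $\Tor$ commutes with localization. Commutative algebras are of type I,
which gives the statement about spaces. If $|\pi_0(G)|$ is square-free, then $d=1$, and (3)
follows from (1), (2) and the second part of Theorem \ref{thm:ABC}.
\end{proof}

In rank one the resolutions are short enough to give a classification. The following corollary
applies, for example, to $O(2)$, $O(3)$ and the normalizer of the torus in $SU(2)$.

\begin{corollary}
Let $G$ have rank $1$ and a square-free number of components. To each $B\in\cB^G$ is attached a
class $\delta(B)\in\Ext^2_\Lambda(\Sigma\bK(B),\bK(B))$. Two objects of $\cB^G$ are
$KK^G$-equivalent if and only if there is an isomorphism of their $\Lambda$-modules that
preserves these classes. For isometrically shift-absorbing actions on stable Kirchberg algebras
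that lie in $\cB^G$, this is also equivalent to cocycle conjugacy.
\end{corollary}
\begin{proof}
Bentmann and Meyer \cite{BM} prove that objects of $\langle\cP\rangle$ whose modules have
projective dimension at most $2$ are classified by the module together with such an obstruction
class. By Theorems \ref{thm:main} and \ref{thm:reduction}, this covers all of $\cB^G$. Gabe and
Szab\'o \cite{GS} prove that the actions in the last statement are cocycle conjugate exactly when
they are $KK^G$-equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKK} Y.~Arano, K.~Kitamura and Y.~Kubota, \emph{Tensor category equivariant KK-theory},
Adv. Math. \textbf{453} (2024).

\bibitem{AK} Y.~Arano and Y.~Kubota, \emph{A categorical perspective on the Atiyah--Segal
completion theorem in KK-theory}, J. Noncommut. Geom. \textbf{12} (2018).

\bibitem{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J.
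Math. Oxford \textbf{19} (1968).

\bibitem{BM} R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to equivariant
KK-equivalence}, Doc. Math. \textbf{22} (2017).

\bibitem{BD} U.~Bunke and B.~D\"unzinger, \emph{$G$-categories, bootstrap classes and UCT},
arXiv:2609.28254.

\bibitem{Co} A.~Connes, \emph{Periodic automorphisms of the hyperfinite factor of type
$\mathrm{II}_1$}, Acta Sci. Math. (Szeged) \textbf{39} (1977).

\bibitem{De} I.~Dell'Ambrogio, \emph{Equivariant Kasparov theory of finite groups via Mackey
functors}, J. Noncommut. Geom. \textbf{8} (2014).

\bibitem{DEM} I.~Dell'Ambrogio, H.~Emerson and R.~Meyer, \emph{An equivariant Lefschetz
fixed-point formula for correspondences}, Doc. Math. \textbf{19} (2014).

\bibitem{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math.
\textbf{232} (2024).

\bibitem{Gr} J.~A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc.
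\textbf{17} (1974).

\bibitem{Ho} L.~Hodgkin, \emph{The equivariant K\"unneth theorem in $K$-theory}, Lecture Notes in
Math., vol. 496, Springer, 1975.

\bibitem{Ka} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent.
Math. \textbf{91} (1988).

\bibitem{Ko} M.~K\"ohler, \emph{Universal coefficient theorems in equivariant KK-theory}, Ph.D.
thesis, G\"ottingen, 2010.

\bibitem{McL} J.~McLeod, \emph{The Kunneth formula in equivariant $K$-theory}, Lecture Notes in
Math., vol. 741, Springer, 1979.

\bibitem{Me2} R.~Meyer, \emph{Homological algebra in bivariant K-theory and other triangulated
categories. II}, Tbil. Math. J. \textbf{1} (2008).

\bibitem{Me} R.~Meyer, \emph{On the classification of group actions on $C^*$-algebras up to
equivariant KK-equivalence}, Ann. K-Theory \textbf{6} (2021).

\bibitem{MNa1} R.~Meyer and G.~Nadareishvili, \emph{A universal coefficient theorem for actions of
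finite groups on $C^*$-algebras}, arXiv:2406.11787.

\bibitem{MNa2} R.~Meyer and G.~Nadareishvili, \emph{A universal coefficient theorem for actions of
finite cyclic groups of squarefree order on $C^*$-algebras}, arXiv:2604.12529.

\bibitem{MN1} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of
categories}, Topology \textbf{45} (2006).

\bibitem{MN2} R.~Meyer and R.~Nest, \emph{An analogue of the Baum--Connes isomorphism for coactions
of compact groups}, Math. Scand. \textbf{100} (2007).

\bibitem{Na} D.~Naidu, \emph{Categorical Morita equivalence for group-theoretical categories},
Comm. Algebra \textbf{35} (2007).

\bibitem{Ph} N.~C. Phillips, \emph{Equivariant $K$-theory and freeness of group actions on
$C^*$-algebras}, Lecture Notes in Math., vol. 1274, Springer, 1987.

\bibitem{Ro} J.~Rosenberg, \emph{The K\"unneth Theorem in equivariant $K$-theory for actions of a
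cyclic group of order $2$}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:1208.6355.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient
theorem for equivariant $K$-theory and $KK$-theory}, Mem. Amer. Math. Soc. \textbf{62} (1986),
no.~348.

\bibitem{Se} G.~Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. IH\'ES
\textbf{34} (1968).

\bibitem{Sn} V.~P. Snaith, \emph{On the Kunneth formula spectral sequence in equivariant
$K$-theory}, Proc. Cambridge Philos. Soc. \textbf{72} (1972).

\end{thebibliography}

\end{document}
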